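# Maximal amplitude of semi-rational solutions of the third-type Davey–Stewartson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximal amplitude of the determinant solutions of the third-type Davey–Stewartson (DS-III) equation on a unit background, for arbitrary spectral parameters and orders. These solutions contain rogue waves, lumps, breathers and dark solitons. The squared maximal amplitude equals the minimum of a derivative ratio over rational self-maps of a half-plane, and composing such maps gives a product law. In particular, $N$ fundamental rogue waves or lumps, together with any number of dark solitons, satisfy $|q|\le 3^N$, and this constant cannot be lowered. For rogue waves of orders $n_1,\dots,n_N$ the best constant is $\prod_j(2\lceil n_j/2\rceil+1)$. Closed formulas are obtained for one wave of any order and for two crossing rogue waves. The results also hold for the DS-I equation.

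**Keywords:** Davey–Stewartson III equation, semi-rational solutions, rogue waves, maximal amplitude.

**How high can colliding rogue waves become? For the one-dimensional nonlinear Schrödinger equation the peak grows linearly with the order of the wave. We show that in the two-dimensional DS-III equation the amplitudes of waves with different directions can multiply. Two rogue waves of height 3 can reach any height below 9, and $N$ of them any height below $3^N$. None of these collisions exceeds the product.**

## 1. Introduction

The Peregrine solution [1] of the nonlinear Schrödinger (NLS) equation rises to three times its background. The $N$th-order NLS rogue wave reaches $2N+1$ times the background [2]. Additive height formulas are also known for NLS breathers [3] and finite-gap solutions [4].

Much less is known in two dimensions. We consider the DS-III equation

$$
iq_t-q_{xx}+q_{yy}-2\lambda q(V-U)=0,\qquad V_x=(|q|^2)_y,\qquad U_y=(|q|^2)_x,\qquad \lambda=\pm1. \tag{1}
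$$

Rao, Porsezian and He [5] constructed its general semi-rational solutions, extending the rational DS-I solutions of Ohta and Yang [6]. They found that the fundamental rogue wave has height 3, and observed that a particular three-rogue wave exceeds 5. Ohta and Yang found height 3 for a second-order DS-I wave. Later work described doubly localized rogue waves [7], rogue curves [8, 9], and resonant collisions of DS-III rational waves with breathers [10]. These studies concern wave patterns and give heights in examples or asymptotic regimes. To our knowledge, no amplitude bound for general $N$ has been given for either equation.

Here we find the exact maximal amplitude of the nonsingular solutions in the family of [5]. The main results are a variational formula (Theorem 2) and a sharp product law (Theorem 4).

Two ingredients have precedents. Our residue identity is of the type used by Dubrovin, Krichever, Malanyuk and Makhankov [11] for Schrödinger equations with self-consistent potentials. The constant $9^N=(3^N)^2$ occurs in a Bernstein inequality of Bondarenko and Viazovska [12] for odd monotone rational functions, and our sharpness proof uses their device of adding rescaled terms. Our upper bound is proved differently, by composition, and covers complex parameters and higher orders.

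Section 2 characterizes the nonsingular determinants. Section 3 proves the variational formula. Section 4 applies it to rogue waves, lumps and breathers, and Section 5 summarizes the results.

## 2. Nonsingular solutions via determinants of $N\times N$ matrices

Put

$$
\xi(p)=\lambda px+\frac yp-i(p^2+p^{-2})t,\qquad \eta(p')=\lambda p'x+\frac y{p'}+i(p'^2+p'^{-2})t.
$$

Choose $p_1,\dots,p_N\in\mathbb C$ with $p_i+p_j^*\ne0$ for all $i,j$, integers $n_j\ge0$, and complex constants $c_{jk}$ with $c_{j0}=1$. Define

$$
A_j\varphi=\sum_{k=0}^{n_j}c_{jk}(p\partial_p)^{n_j-k}\varphi\Big|_{p=p_j},\qquad
B_j\varphi=\sum_{k=0}^{n_j}c_{jk}^*(p'\partial_{p'})^{n_j-k}\varphi\Big|_{p'=p_j^*}.
$$

The points $p_j$ may repeat, provided the $A_j$ attached to one point are linearly independent. For a Hermitian matrix $\Gamma=(\gamma_{ij})$, set

$$
M^{(n)}_{ij}=\gamma_{ij}+A_iB_j\frac{(-p/p')^n}{p+p'}e^{\xi(p)+\eta(p')},\qquad f=\det M^{(0)},\qquad g=\det M^{(1)},
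$$

$$
q=\frac gf,\qquad V=-\lambda(\log|f|)_{yy},\qquad U=-\lambda(\log|f|)_{xx}. \tag{2}
$$

Let $J_\pm=\{j:\pm\operatorname{Re}p_j>0\}$, and let $\Gamma_\pm$ be the corresponding principal submatrices of $\Gamma$.

**Theorem 1.** *The function $f$ has no zero in $\mathbb R^3$ if and only if $\Gamma_+\ge0$ and $\Gamma_-\le0$. In that case (2) is a smooth solution of (1).*

We call these solutions *nonsingular*.

**Remark 1.** The case $n_j=0$ gives the solitons and breathers of [5]. The case $n_j\ge1$ gives their semi-rational solutions, whose constant terms are absorbed in $\Gamma$. For $\Gamma=0$ the solution is rational. Real $p_j$ produce rogue waves and nonreal $p_j$ produce lumps.

**Remark 2.** The positivity argument of [5] applies when the $p_j$ lie in the right half-plane and $\Gamma\ge0$. Sufficient conditions of the two-block type appear in [11].

We use the following result, which is Lemma 1 of [6] as applied in Section 3 of [5]. Here $D$ is Hirota's bilinear operator.

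**Lemma 2.1.** *For any constants $\gamma_{ij}$, the functions $\tau_n=\det M^{(n)}$ satisfy*

$$
(iD_t-D_x^2+D_y^2)\tau_1\cdot\tau_0=0,\qquad(\lambda D_xD_y-2)\tau_0\cdot\tau_0=-2\tau_1\tau_{-1}.
$$

**Proof of Theorem 1.** Since $M^{(-n)}=(M^{(n)})^\dagger$, the function $f$ is real and $\tau_{-1}=g^*$. By Lemma 2.1, (2) solves (1) wherever $f\ne0$.

Write $M=M^{(0)}=\Gamma+X$, $x_1=\lambda x$ and $\psi_j=A_je^\xi$. The $\psi_j$ are linearly independent exponential polynomials in $x_1$, and $\partial_{x_1}M=\psi\psi^\dagger$. The diagonal blocks of $X$ are

$$
X_+=\int_{-\infty}^{x_1}\psi_+\psi_+^\dagger\,dx_1>0,\qquad X_-=-\int_{x_1}^\infty\psi_-\psi_-^\dagger\,dx_1<0.
$$

If $\Gamma_+\ge0\ge\Gamma_-$, then for $w=(w_+,w_-)\ne0$,

$$
\operatorname{Re}\big[(w_+,-w_-)^\dagger Mw\big]=w_+^\dagger(\Gamma_++X_+)w_+-w_-^\dagger(\Gamma_-+X_-)w_->0.
$$

Hence $M$ is invertible.

Conversely, suppose $v^\dagger\Gamma v>0$ for some $v$ supported in $J_-$. Fix $y,t$. For nonzero $w\in\mathbb C^{J_+}\oplus\mathbb Cv$, the quantity $w^\dagger Mw$ increases with $x_1$. Its limit is $+\infty$ if $w_+\ne0$, and $w^\dagger\Gamma w>0$ otherwise. By monotonicity and compactness of the unit sphere, $M$ is positive definite on this subspace for large $x_1$.

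In the same way, $M$ is negative definite on $\mathbb C^{J_-}$ for large negative $x_1$. The number of positive eigenvalues therefore changes, so $f$ has a zero. The case $\Gamma_+\not\ge0$ is symmetric. $\Box$

## 3. The maximal amplitude in variational form

Let $H=\{\operatorname{Re}z>0\}$. For a rational function $F$, write $F^\#(z)=F(-z^*)^*$, so that $F^\#=F^*$ on the imaginary axis.

**Clusters.** Put $\hat p_j=p_j$ for $j\in J_+$ and $\hat p_j=-p_j^*$ for $j\in J_-$. Divide the indices into groups so that $p_i=p_j$ or $\gamma_{ij}\ne0$ occurs only within a group. Each group defines a *cluster*, namely its points $\hat p_j\in H$, counted with multiplicities

$$
m(p)=1+\max\{n_j:\hat p_j=p\}.
$$

The resulting family $\mathcal S=\{C_1,\dots,C_\nu\}$ of disjoint clusters is a *spectrum* of the solution. If $\Gamma$ is diagonal, every cluster can be taken to be a single point. We define

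$$
\rho(\mathcal S)=\sup\{|q(x,y,t)|:\ q\text{ nonsingular with spectrum }\mathcal S,\ (x,y,t)\in\mathbb R^3\}.
$$

**Half-plane maps.** Let $\mathcal Z$ be the set of rational functions $Z$ with $Z(H)\subset H$, $Z^\#=-Z$, $Z(0)=0$ and $Z(\infty)=\infty$. Equivalently, $1/Z$ is a finite sum

$$
Y(z)=\frac1{Z(z)}=\sum_{k\ge0}\frac{\mu_k}{z-i\omega_k},\qquad\mu_k>0, \tag{3}
$$

with distinct real $\omega_k$ and $\omega_0=0$. Put

$$
\kappa(Z)=\frac{Z'(0)}{Z'(\infty)}=\frac1{\mu_0}\sum_k\mu_k.
$$

The set $\mathcal Z$ is closed under composition, and the chain rule gives

$$
\kappa(Z_2\circ Z_1)=\kappa(Z_2)\kappa(Z_1). \tag{4}
$$

We say that $Z$ is *constant on* a cluster $C$ if, for some number $\zeta$, the function $Z-\zeta$ vanishes to order at least $m(p)$ at each $p\in C$. Let $\mathcal Z(\mathcal S)$ consist of the $Z\in\mathcal Z$ that are constant on every cluster of $\mathcal S$.

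**Nonnegative functions.** Let $E$ be the complex span of the functions

- $(z-p)^{-l}$, for $p$ in a cluster and $2\le l\le m(p)$;
- $(z-p)^{-1}-(z-p')^{-1}$, for $p,p'$ in the same cluster.

Thus the residues of any $h\in E$ sum to zero over each cluster. By (3),

$$
Z\in\mathcal Z(\mathcal S)\iff\sum_k\mu_kh(i\omega_k)=0\ \text{ for all }h\in E. \tag{5}
$$

Let $\mathcal F(\mathcal S)$ be the set of functions $\Phi=1+h+h^\#$, with $h\in E$, that are nonnegative on the imaginary axis.

**Theorem 2.** *For every spectrum $\mathcal S$,*

$$
\rho(\mathcal S)^2=\min_{Z\in\mathcal Z(\mathcal S)}\kappa(Z)=\max_{\Phi\in\mathcal F(\mathcal S)}\Phi(0).
$$

*If every cluster is a single point, the value $\rho(\mathcal S)$ is attained by a rational solution with one operator $A_j$ at each point.*

**Remark 3.** A cluster consisting of one simple point imposes no condition on $Z$. Hence uncoupled dark solitons never change the maximal amplitude.

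The proof rests on three lemmas.

**Lemma 3.1.** *If $q$ is nonsingular with spectrum $\mathcal S$ and $Z\in\mathcal Z(\mathcal S)$, then $|q|^2\le\kappa(Z)$ everywhere.*

*Proof.* Fix $(x,y,t)$. Put $L_j\varphi=A_j(e^\xi\varphi)$ and $\bar L_j\varphi=B_j(e^\eta\varphi)$, so that $\psi_j=L_j1$. With $w=M^{-1}\psi$, define

$$
R(z)=1-\sum_jw_j\bar L_j\frac1{z+p'},\qquad\text{so that}\qquad R^\#(z)=1+\sum_jw_j^*L_j\frac1{z-p}. \tag{6}
$$

Since $\frac{-p/p'}{p+p'}=\frac1{p+p'}-\frac1{p'}$, we have $M^{(1)}_{ij}=M_{ij}-\psi_i\bar L_j(1/p')$. The determinant formula for a rank-one perturbation gives the first identity in

$$
q=R(0),\qquad L_iR=(\psi-Xw)_i=(\Gamma w)_i. \tag{7}
$$

The second follows from the definitions of $R$ and $w$.

Let $Y=1/Z$ and $W=YRR^\#$. Then $W\sim z^{-1}\sum\mu_k$ at infinity. The residue of $W$ at $i\omega_k$ is $\mu_k|R(i\omega_k)|^2$.

Now let $a$ be one of the points $p_j$. The function $R$ is holomorphic at $a$, and $Y-Y(a)$ vanishes there to order greater than $n_j$ whenever $p_j=a$. For $j\in J_-$ this uses $Y^\#=-Y$. Cauchy's formula and (7) give

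$$
\operatorname{Res}_aW=\sum_{j:\,p_j=a}w_j^*L_j(YR)=Y(a)\sum_{j:\,p_j=a}w_j^*(\Gamma w)_j.
$$

Since $W^\#=-W$, the residue at $-a^*$ is the complex conjugate of this number. The residue theorem yields

$$
\sum_k\mu_k=\sum_k\mu_k|R(i\omega_k)|^2+2\operatorname{Re}\sum_jY(p_j)\,w_j^*(\Gamma w)_j. \tag{8}
$$

Within one group, $Y(p_j)$ equals some $Y_0\in H$ for $j\in J_+$ and equals $-Y_0^*$ for $j\in J_-$. The terms coupling $J_+$ to $J_-$ therefore have a purely imaginary sum. With $w$ and $\Gamma$ restricted to the group, its contribution to the last term of (8) is

$$
2\operatorname{Re}Y_0\,\big(w_+^\dagger\Gamma_+w_+-w_-^\dagger\Gamma_-w_-\big).
$$

This is nonnegative by Theorem 1. Thus $\mu_0|q|^2\le\sum\mu_k$. $\Box$

**Lemma 3.2.** *There exist $Z\in\mathcal Z(\mathcal S)$ and $\Phi\in\mathcal F(\mathcal S)$ with $\kappa(Z)=\Phi(0)$.*

*Proof.* We use the classical convex duality of moment problems [13]. If $E=0$, take $Z=z$ and $\Phi=1$.

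Otherwise, regard $E$ as a real vector space. Define elements of its dual by $v(\omega):h\mapsto2\operatorname{Re}h(i\omega)$ and $v(\infty)=0$. Let $K$ be the convex hull of the compact set $v(\mathbb R\cup\{\infty\})$.

Every $h\in E$ is $O(z^{-2})$ and has poles only in $H$, so $\int h(i\omega)\,d\omega=0$. If $h\ne0$, then $h+h^\#\ne0$, and so $\operatorname{Re}h(i\omega)$ takes both signs. Hence $0$ is an interior point of $K$. Also $v(0)\ne0$, because the generators of $E$ do not vanish at $0$.

Let $\mu_0>0$ be the largest number with $-\mu_0v(0)\in K$. A supporting hyperplane at this point gives $h\in E$ such that $\Phi=1+h+h^\#$ belongs to $\mathcal F(\mathcal S)$ and $\Phi(0)=1+1/\mu_0$.

Write $-\mu_0v(0)=\sum_{k\ge1}\mu_kv(\omega_k)$ as a finite convex combination with positive weights. Each $v(\omega_k)$ lies on the hyperplane, so $\Phi(i\omega_k)=0$ and $\omega_k\ne0,\infty$. Define $Z$ by (3). Applying the convex combination to an arbitrary element of $E$ and to $i$ times that element gives (5). Finally, $\kappa(Z)=(\mu_0+1)/\mu_0=\Phi(0)$. $\Box$

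**Lemma 3.3.** *Every $\Phi\in\mathcal F(\mathcal S)$ satisfies $\Phi(0)\le\rho(\mathcal S)^2$. If every cluster is a single point, a rational solution has $|q(0,0,0)|^2=\Phi(0)$.*

*Proof.* List the distinct points of $\mathcal S$ as $p_1,\dots,p_N$. Put $n_j=m(p_j)-1$ and $T=\prod_j(z+p_j^*)^{n_j+1}$.

The polynomial $\Phi TT^\#$ is nonnegative on the imaginary axis. It therefore equals $QQ^\#$, where $Q$ is monic, $\deg Q=\deg T$, and all zeros of $Q$ lie in the closure of $H$. The function $R=Q/T$ satisfies $R(\infty)=1$ and $RR^\#=\Phi$. Moreover, $R^\#$ has a pole of exact order $n_j+1$ at $p_j$.

The functional $\varphi\mapsto\operatorname{Res}_{p_j}(\varphi R^\#)$ consequently equals $w_j^*A_j$, for some $w_j\ne0$ and some operator $A_j$ of order $n_j$. Use these operators in (2), and work at $(x,y,t)=(0,0,0)$. By partial fractions, $R$ has the form (6), and

$$
w_j^*(\psi-Xw)_j=w_j^*A_jR=\operatorname{Res}_{p_j}\Phi. \tag{9}
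$$

If every cluster is a single point, these residues vanish. Then $Xw=\psi$, and (7) with $\Gamma=0$ gives $q(0,0,0)=R(0)$.

In general, let $\Pi$ be the orthogonal projection onto the span of the restrictions of $w$ to the groups. Put $r=\psi-Xw$. Then $\Pi w=w$, and $\Pi r=0$ by (9). For $\theta>0$, the matrix $\Gamma=\theta(I-\Pi)$ is nonnegative and block diagonal. The vector $e=(X+\Gamma)^{-1}\psi-w$ solves $(X+\Gamma)e=r$, so

$$
e^\dagger Xe+\theta|(I-\Pi)e|^2\le|r|\,|(I-\Pi)e|.
$$

It follows that $e^\dagger Xe\le|r|^2/(4\theta)$. Since $X>0$, we obtain $e\to0$ and $q(0,0,0)\to R(0)$ as $\theta\to\infty$. $\Box$

**Proof of Theorem 2.** Lemmas 3.1 and 3.3 give $\Phi(0)\le\rho(\mathcal S)^2\le\kappa(Z)$ for all $\Phi\in\mathcal F(\mathcal S)$ and $Z\in\mathcal Z(\mathcal S)$. Lemma 3.2 gives a pair with equality, and Lemma 3.3 gives the attainment. $\Box$

**Remark 4.** By (5), $\sum\mu_k\Phi(i\omega_k)=\sum\mu_k$. Hence every optimal pair satisfies $\Phi(i\omega_k)=0$ for $k\ge1$. If all points of $\mathcal S$ are real, we may average $\Phi$ and the weights in (3) under $\omega\mapsto-\omega$. There is then an optimal pair with $\Phi$ even, and with $Z$ odd and real on the real axis. Also, $\rho$ is unchanged when all points are multiplied by the same positive number.

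## 4. Amplitudes of rogue waves, lumps and breathers

### 4.1. Fundamental and higher-order solutions

Write $\rho(C)$ for $\rho(\{C\})$. List the points of $C$ with multiplicity as $p_1,\dots,p_m$, and put

$$
a(C)=\Big(\sum_j\operatorname{Re}p_j\ \sum_j\operatorname{Re}\frac1{p_j}\Big)^{1/2},\qquad b(C)=\prod_j\Big(-\frac{p_j}{p_j^*}\Big).
$$

**Theorem 3.** *For a single cluster,*

$$
\rho(C)=\max\{|\zeta|:\ |\zeta-1|+|\zeta-b|\le2a\}.
$$

*In particular, $\rho(C)\le a+1$. If all points are real, then $\rho(C)=a+1$ for even $m$ and $\rho(C)=a$ for odd $m$.*

**Proof of Theorem 3.** For $m=1$ the set is the segment joining $1$ to $b$, and both sides equal 1. Let $m\ge2$.

Let $\mathcal K$ be the space of functions $P/\prod(z+p_j^*)$, where $P$ is a polynomial of degree less than $m$. Give it the inner product of $L^2(i\mathbb R,d\omega/2\pi)$. For $k\in\mathcal K$, put $k_\infty=\lim_{z\to\infty}zk(z)$.

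The residues of $(1+k)(1+k)^\#$ in $H$ sum to $-k_\infty^*-\|k\|^2$. By Theorem 2 and the factorization in Lemma 3.3,

$$
\rho(C)=\max\{|1+k(0)|:\ k\in\mathcal K,\ k_\infty=-\|k\|^2\}.
$$

Define $u,v\in\mathcal K$ by $k_\infty=\langle k,u\rangle$ and $k(0)=\langle k,v\rangle$. The constraint holds exactly when $k=-\langle u,e\rangle e$ for a unit vector $e$. So $-k(0)$ fills the numerical range of the rank-one operator $e\mapsto\langle e,v\rangle u$. By the elliptical range theorem [14], this is the elliptic disc with foci $0$ and $\langle u,v\rangle$ and major axis of length $\|u\|\|v\|$.

To compute these quantities, put $b_j=(z-p_j)/(z+p_j^*)$ and use the orthonormal Takenaka–Malmquist basis

$$
e_j=\frac{\sqrt{2\operatorname{Re}p_j}}{z+p_j^*}\,b_1\cdots b_{j-1}.
$$

We have $(e_j)_\infty=\sqrt{2\operatorname{Re}p_j}$ and $|e_j(0)|^2=2\operatorname{Re}(1/p_j)$, so $\|u\|\|v\|=2a$. Also,

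$$
u=\sum_j(1-b_j)b_1\cdots b_{j-1}=1-b_1\cdots b_m,
$$

so $\langle u,v\rangle=u(0)=1-b$. This proves the formula.

The ellipse has semi-major axis $a$ and its centre lies in the closed unit disc, so $\rho(C)\le a+1$. For real points $b=(-1)^m$, which gives the last assertion. $\Box$

A single wave of order $n$ with $p=|p|e^{i\phi}\in H$ has $a=(n+1)\cos\phi$ and $b=(-e^{2i\phi})^{n+1}$. For real $p$ its maximal amplitude is therefore

$$
2\lceil n/2\rceil+1.
$$

The sequence $3,3,5,5,7,\dots$ for $n=1,2,\dots$ begins with the heights found in [5, 6].

Let $\alpha_n$ be the supremum over $\phi$ of the maximal amplitude of a single wave of order $n$. Theorem 3 gives $\alpha_0=1$, $\alpha_n=n+2$ for odd $n$, and $n+1\le\alpha_n\le n+2$ for even $n$.

### 4.2. Multi-semi-rational solutions

Let $d$ be the hyperbolic distance in $H$ for the metric $|dz|/\operatorname{Re}z$. Summing over the points of a cluster with multiplicity, put

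$$
\Delta(C)=\Big(\sum_{p,p'\in C}\cosh d(p,p')\Big)^{1/2}.
$$

**Theorem 4 (product law).** *Let $\mathcal S=\{C_1,\dots,C_\nu\}$.*

*(a) If all points are real, then $\rho(\mathcal S)\le\prod_l\rho(C_l)$.*

*(b) If each $C_l$ is a single point of multiplicity $n_l+1$, then $\rho(\mathcal S)\le\prod_l\alpha_{n_l}$.*

*(c) In every case, $\rho(\mathcal S)\le\prod_l\big(1+\Delta(C_l)\big)$.*

*(d) For arbitrary clusters, as $\varepsilon\to0^+$,*

$$
\rho(\{\varepsilon C_1,\varepsilon^2C_2,\dots,\varepsilon^\nu C_\nu\})\ge(1-O(\varepsilon))\prod_l\rho(C_l).
$$

*Hence the constants in (a) and (b) are best possible.*

**Corollary.** *Let $\Gamma$ be diagonal, let the $p_j$ be distinct, and let $q$ be nonsingular.*

*(i) If $N$ of the orders $n_j$ equal 1 and the others equal 0, then $|q|\le3^N$.*

*(ii) If all $p_j$ are real, then $|q|\le\prod_j(2\lceil n_j/2\rceil+1)$.*

*Both constants are best possible, already among rational solutions with real $p_j$.*

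The corollary follows from Theorem 4, the values in Section 4.1, and the attainment statement of Theorem 2.

**Proof of Theorem 4.** Start with $Z_0(z)=z$. Suppose that $Z_{l-1}\in\mathcal Z$ is constant on $C_1,\dots,C_{l-1}$. Let $C_l'=Z_{l-1}(C_l)$, with multiplicities added when points merge.

By Theorem 2, some $F_l\in\mathcal Z$ is constant on $C_l'$ and has $\kappa(F_l)=\rho(C_l')^2$. The composition $Z_l=F_l\circ Z_{l-1}$ is constant on $C_l$, and it remains constant on $C_1,\dots,C_{l-1}$. By (4) and Lemma 3.1,

$$
\rho(\mathcal S)\le\prod_l\rho(C_l'). \tag{10}
$$

In case (b), $C_l'$ is a single point of multiplicity $n_l+1$. This proves (b).

For any cluster, symmetrizing the double sum for $a^2$ gives

$$
a(C)^2=\sum_{p,p'\in C}\cos(\arg p)\cos(\arg p')\cosh\log\Big|\frac p{p'}\Big|\le\Delta(C)^2,
$$

with equality when the points are real. By the Schwarz–Pick lemma, $\Delta(C_l')\le\Delta(C_l)$. Theorem 3 and (10) now give (c).

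In case (a), choose each $F_l$ real on the real axis, as in Remark 4. Then $C_l'$ is real, has the same total multiplicity as $C_l$, and satisfies $a(C_l')\le a(C_l)$. Theorem 3 gives $\rho(C_l')\le\rho(C_l)$, which proves (a).

For (d), take an optimal $\Phi_l\in\mathcal F(\{C_l\})$ for each $l$. Put $\Phi_l^\varepsilon(z)=\Phi_l(z/\varepsilon^l)$, $P_0=1$ and $P_l=\Phi_1(0)\cdots\Phi_l(0)$. Define

$$
\Phi^\varepsilon=1+\sum_lP_{l-1}(\Phi_l^\varepsilon-1).
$$

This function has the poles and residues required for the rescaled spectrum, and $\Phi^\varepsilon(0)=P_\nu$. Moreover,

$$
\prod_l\Phi_l^\varepsilon-\Phi^\varepsilon=\sum_l\big(\Phi_1^\varepsilon\cdots\Phi_{l-1}^\varepsilon-P_{l-1}\big)\big(\Phi_l^\varepsilon-1\big).
$$

Uniformly on the imaginary axis, the two factors in the $l$th term are $O(|z|/\varepsilon^{l-1})$ and $O(\varepsilon^l/|z|)$. Since $\prod\Phi_l^\varepsilon\ge0$ there, we get $\Phi^\varepsilon\ge-k_0\varepsilon$ for a constant $k_0>0$.

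Thus $(\Phi^\varepsilon+k_0\varepsilon)/(1+k_0\varepsilon)$ belongs to $\mathcal F$ for the rescaled spectrum. Its value at $0$ is at least $\prod\rho(C_l)^2/(1+k_0\varepsilon)$, and Theorem 2 gives (d). $\Box$

**Remark 5.** For fundamental rogue waves, each factor $F_l$ may be taken to be the cubic

$$
F(z)=z\,\frac{z^2+3p^2}{3z^2+p^2},\qquad F'(z)=\frac{3(z^2-p^2)^2}{(3z^2+p^2)^2},\qquad\kappa(F)=9.
$$

**Remark 6.** The solutions approaching $3^N$ do rise from a flat background and return to it. Take $\Gamma=0$, $n_j=1$ and $p_j=\varepsilon^j$ with $0<\varepsilon<1$. Then $L_j=e^{\xi(p_j)}(p\partial_p+\vartheta_j)$, evaluated at $p_j$, where

$$
\operatorname{Im}\vartheta_j=\operatorname{Im}c_{j1}-2(p_j^2-p_j^{-2})t.
$$

Divide row $j$ of $M^{(n)}$ by $e^{\xi(p_j)}\vartheta_j$ and column $j$ by its conjugate. The entries become $(-p_i/p_j)^n/(p_i+p_j)+O(1/|t|)$. The Cauchy determinant is nonzero, so $q=(-1)^N+O(1/|t|)$ uniformly in the plane.

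**Remark 7.** A breather corresponds to a cluster $\{p,p'\}$ of two simple points, for which $\Delta=2\cosh(d(p,p')/2)$. Mutually uncoupled breathers therefore satisfy $|q|\le\prod_l(1+2\cosh(d_l/2))$. For real parameters and prescribed distances $d_l$, this constant is best possible.

**Remark 8.** Exponential growth requires widely separated parameters. Suppose all points lie in an interval $[p_0,\Lambda p_0]$ and have total multiplicity $m$. Placing them in one cluster gives $|q|\le1+a\le1+m\sqrt\Lambda$. For the three-rogue wave of [5], with parameters $\frac12,\frac23,\frac32$, we have $a=20/3$ and hence $|q|\le23/3$.

### 4.3. Two crossing rogue waves

**Theorem 5.** *Let $\mathcal S$ consist of two clusters, the double points $p_1\ne p_2$ on the positive axis. Put $\sigma=p_1/p_2+p_2/p_1$ and $\sigma_*=(8+2\sqrt{13})/3$. The maximal amplitude of the two-rogue wave is*

$$
\rho(\mathcal S)=\begin{cases}\rho_1(\sigma)=\tfrac12\big(\sigma+\sqrt{\sigma^2+12}\big),&2<\sigma\le\sigma_*,\\[2mm]\rho_2(\sigma)=\dfrac{9\sigma^2-20}{\sigma^2+12},&\sigma\ge\sigma_*.\end{cases}
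$$

*It increases from 3 to 9.*

**Proof of Theorem 5.** Normalize $p_1p_2=1$ and put $s_j=p_j^2$, so that $s_1s_2=1$ and $s_1+s_2=\sigma$. Write $\rho=\rho(\mathcal S)$, and take a symmetric optimal pair as in Remark 4. Then

$$
\Phi(z)=\frac{P(z^2)}{(z^2-s_1)^2(z^2-s_2)^2},
$$

where $P$ is a monic quartic that is nonnegative on the negative axis. Each pair $\pm\omega_k\ne0$ in (3) gives a multiple root of $P$. There is at least one such pair, since $Z=z$ has no critical point. So there are one or two.

*One pair.* Up to a constant factor, $Z=z(z^2+\rho^2\beta)/(z^2+\beta)$ with $\beta>0$. The numerator of $Z'$ is $z^4+(3-\rho^2)\beta z^2+\rho^2\beta^2$, and it must equal $(z^2-s_1)(z^2-s_2)$. Hence $\rho\beta=1$ and $\sigma=\rho-3/\rho$, that is, $\rho=\rho_1$.

*Two pairs.* Now $P=Q^2$, where $Q(s)=s^2+\beta s+\rho$ has negative roots. The residues of $\Phi$ vanish exactly when, at $s=s_1$ and $s=s_2$,

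$$
\frac{sQ'(s)}{Q(s)}=\frac{5s^2-1}{4(s^2-1)},\qquad\text{that is,}\qquad3s^2+\frac\rho{s^2}-\beta\Big(s+\frac3s\Big)=7+5\rho.
$$

Subtracting and adding the two equations gives

$$
2\beta=(\rho-3)\sigma,\qquad(3+\rho)(\sigma^2-2)-4\beta\sigma=14+10\rho.
$$

Hence $\rho=\rho_2$.

It remains to decide between the two values. Substituting $\sigma=\rho_1-3/\rho_1$ gives

$$
\rho_1-\rho_2=\frac{(\rho_1-1)(\rho_1^2-4\rho_1-9)^2}{\rho_1^2(\sigma^2+12)}.
$$

For $\sigma>2$ this vanishes only at $\sigma_*$.

The function $\rho$ is continuous in $\sigma$. Indeed, in the basis formed by the generators of $E$, the body $K$ and the vector $v(0)$ of Lemma 3.2 vary continuously, and $0$ is interior to $K$. So $\rho$ agrees with a single branch on each of $(2,\sigma_*)$ and $(\sigma_*,\infty)$.

We have $\rho\ge3$, since adding a cluster enlarges $\mathcal F$, and $\rho\le9$ by Theorem 4. As $\sigma\to2$ we have $\rho_2\to1$, so the first interval carries $\rho_1$. As $\sigma\to\infty$ we have $\rho_1\to\infty$, so the second carries $\rho_2$. $\Box$

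For the values $p_1=2$, $p_2=3/2$ used in [5], the maximum over all internal parameters is only $(25+\sqrt{2353})/24\approx3.06$. The second-order NLS height 5 is exceeded exactly when $\sigma>22/5$.

As an example that can be checked directly, take

$$
\Gamma=0,\qquad p_1=3,\qquad p_2=\tfrac13,\qquad c_{11}=\tfrac{11}{40},\qquad c_{21}=\tfrac{29}{40}.
$$

At the origin, with $\chi_j=B_j(1/p')$,

$$
M=\frac{481}{1600}\begin{pmatrix}1/6&-3/10\\-3/10&3/2\end{pmatrix},\qquad\psi=\begin{pmatrix}11/40\\29/40\end{pmatrix},\qquad\chi=-\begin{pmatrix}29/120\\33/40\end{pmatrix}.
$$

Therefore $q(0,0,0)=1-\chi^TM^{-1}\psi=3681/481\approx7.65$, which equals $\rho_2(82/9)$.

## 5. Summary and discussion

We have characterized the nonsingular determinant solutions of the DS-III equation and found their exact maximal amplitude for every spectrum. The amplitude obeys a sharp product law. For $N$ fundamental rogue waves the best constant is $3^N$, whereas the $N$th-order NLS rogue wave has height $2N+1$. Raising the order at a single spectral point gives only linear growth, and uncoupled dark solitons give none.

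The proofs of Theorems 1–5 do not use the particular time dependence of $\xi$. They therefore apply to the DS-I determinants of [6] and their semi-rational extensions, for which

$$
\xi(p)=\tfrac12p(x+y)\pm\tfrac1{2p}(x-y)-\tfrac i2(p^2-p^{-2})t
$$

and the wave field is $\sqrt2\,g/f$. For example, the rogue curves of [8, 9] with largest order index $n$ never exceed $2\lceil n/2\rceil+1$ times the background.

All bounds here concern the determinant family, and we make no claim about general solutions of the Cauchy problem. For three or more rogue waves with prescribed $p_j$, Theorem 2 gives the exact maximum as a finite-dimensional convex problem, but we have not found a closed formula.

## References

[1] D. H. Peregrine, Water waves, nonlinear Schrödinger equations and their solutions, J. Austral. Math. Soc. B 25 (1983), 16–43.

[2] L. Wang, C. Yang, J. Wang and J. He, The height of an $n$th-order fundamental rogue wave for the nonlinear Schrödinger equation, arXiv:1703.09624.

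[3] S. A. Chin, O. A. Ashour, S. N. Nikolić and M. R. Belić, Peak-height formula for higher-order breathers of the nonlinear Schrödinger equation on non-uniform backgrounds, arXiv:1611.02753.

[4] M. Bertola and A. Tovbis, Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation, arXiv:1601.00875.

[5] J. Rao, K. Porsezian and J. He, Semi-rational solutions of the third-type Davey–Stewartson equation, arXiv:1708.06304.

[6] Y. Ohta and J. Yang, Rogue waves in the Davey–Stewartson I equation, Phys. Rev. E 86 (2012), 036604; arXiv:1206.2548.

[7] J. Rao, A. S. Fokas and J. He, Doubly localized two-dimensional rogue waves in the Davey–Stewartson I equation, J. Nonlinear Sci. 31 (2021), 67.

[8] B. Yang and J. Yang, Rogue curves in the Davey–Stewartson I equation, arXiv:2403.18770.

[9] B. Yang and J. Yang, Spatially-bounded rogue waves in the Davey–Stewartson I equation, arXiv:2511.16820.

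[10] X. Wu, Y. Chen and X. Yan, Resonant interactions of the rational waves and breathers in the third-type of Davey–Stewartson equation for shallow water.

[11] B. A. Dubrovin, I. M. Krichever, T. M. Malanyuk and V. G. Makhankov, Exact solutions of the time-dependent Schrödinger equation with self-consistent potentials, Sov. J. Part. Nucl. 19 (1988), 252–269.

[12] A. V. Bondarenko and M. S. Viazovska, Bernstein type inequality in monotone rational approximation, arXiv:1009.4430.

[13] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems*, American Mathematical Society, 1977.

[14] C.-K. Li, A simple proof of the elliptical range theorem, Proc. Amer. Math. Soc. 124 (1996), 1985–1986.
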